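\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\OB}{\mathcal{O}\mathbb{B}}
\newcommand{\OA}{O\!A}
\newcommand{\Ainf}{\mathbb{A}_{\mathrm{inf}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pdR}{\mathrm{pdR}}
\newcommand{\cts}{\mathrm{cts}}
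\newcommand{\proet}{\text{\rm pro\'et}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Homc}{\operatorname{Hom}_{\mathrm{cts}}}
\newcommand{\Cc}{C_{\mathrm{cts}}^{\bullet}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\indlim}[1]{\text{``}\varinjlim_{#1}\text{''}\,}
\newcommand{\tX}{\widetilde{X}_{C}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spa}{Spa}

\begin{document}

\title{Cohomology of Overconvergent de Rham Period Rings via Congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wiersig computed the Galois cohomology of the overconvergent de Rham period ring and the
derived pushforwards of the associated period structure sheaves. We give short proofs of
these theorems, in their original ind-Banach form. Modulo a large power of $p$, the
integral functions on a small disc around the point at infinity of the Fargues--Fontaine
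curve form a polynomial ring, and exactness of complexes of Banach spaces passes through
such congruences. The Galois cohomology then follows from Tate's theorem of 1967, without
explicit bounds on torsion and without a Tate--Sen formalism.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%======================================================================
\section{Introduction}

\subsection{Motivation}

Fontaine's ring $B_{\dR}^{+}$ is the completed local ring of the analytic Fargues--Fontaine
curve at $\infty$. The local ring itself, $B_{\dR}^{\dag,+}$, is related to it as convergent
power series are to formal ones. It goes back to Colmez~\cite{Col08}. Wiersig~\cite{Wie}
introduced its sheaf-theoretic versions as coefficients for a Riemann--Hilbert
correspondence for differential operators of infinite order; see also~\cite{Wie26}.

The Galois cohomology of $B_{\dR}$ is found by solving cocycle equations one power of $t$
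at a time. Over $B_{\dR}^{\dag}=B_{\dR}^{\dag,+}[1/t]$, the solutions also have to converge.
Here is a model for this problem, over a $p$-adic field $k$.

\begin{example}\label{ex:model}
Let $\mathcal{M}$ be the field of Laurent series $\sum_{n\gg-\infty}a_{n}t^{n}$ over $k$ with
positive radius of convergence. Fix $\gamma\in1+2p\ZZ_{p}$ with $\gamma\neq1$, and let it act
by $t\mapsto\gamma t$. The operator $\gamma-1$ multiplies $a_{n}$ by $\gamma^{n}-1$. This
factor is nonzero for $n\neq0$, and
\[
  |\gamma^{n}-1|_{p}=|n|_{p}\,|\gamma-1|_{p}\geq|\gamma-1|_{p}/n\qquad(n\geq1).
\]
So division by these factors preserves the radius of convergence. Hence the constants $k$ map
isomorphically to both the kernel and the cokernel of $\gamma-1$ on $\mathcal{M}$. The same
holds for the subspace of series with a pole of order at most $j$, for any $j\geq0$.
\end{example}

We show that Example~\ref{ex:model} is the only explicit estimate which the Galois
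cohomology of $B_{\dR}^{\dag}$ requires.

\subsection{Results}

Let $k$ be a complete discretely valued field of characteristic $0$ whose residue field
$\kappa$ is perfect of characteristic $p$. Write $G=\Gal(\overline{k}/k)$, and let $C$ be the
completion of $\overline{k}$. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} below are the
three main theorems of~\cite{Wie}; our contribution is their proof. As in that work, they
are isomorphisms in the left heart of the category of ind-Banach spaces.

\subsubsection{Galois cohomology}

\begin{introthm}[Theorem~\ref{thm:galois}]\label{thm:A}
\[
  \Ho_{\cts}^{i}\big(G,B_{\dR}^{\dag}\big)\cong
  \begin{cases} k&\text{if } i=0,1,\\ 0&\text{if } i\geq2.\end{cases}
\]
\end{introthm}

There are two earlier approaches. Wiersig filters integral versions of $B_{\dR}^{\dag,+}$. He
controls the graded pieces by the bounds of Barthel--Schlank--Stapleton--Weinstein~\cite{BSSW}
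on the torsion in $\Ho^{i}(G,\cO_{C}(n))$, and removes this torsion by modifying the cochain
complexes and applying d\'ecalage. Gao--Wang~\cite{GW} develop a Tate--Sen formalism over
$B_{\dR}^{\dag,+}$. They use it to descend representations to convergent power series in $t$,
where Clark's theorem on regular connections applies. They also indicate a route to this
descent through analytic stacks, which depends on work in progress by others.

Like Gao--Wang, we compare with convergent power series in $t$. Unlike them, we do not treat
general representations, and we obtain the comparison from a congruence. Let $\xi$ generate
the kernel of Fontaine's map $\theta$. The integral functions on the disc of radius $p^{-q}$
around $\infty$ form the ring $A_{q}=A_{\inf}\langle x\rangle/(p^{q}x-\xi)$. Modulo $p^{N}$,
for $N\leq q$, the relation reads $\xi=0$. If $k$ contains a primitive $2p$th root of unity
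and $q$ is large, this gives an isomorphism of Galois modules
\[
  A_{q}/p^{N}=(\cO_{C}/p^{N})[x]\cong\bigoplus_{n\geq0}\cO_{C}(n)/p^{N}.
\]
Exactness of a complex of Banach spaces in a given degree is witnessed modulo a finite power
of $p$. One power serves for all $n$, because Tate's theorem on $C(n)$ holds for every weight
in the \emph{compact} set $\ZZ_{p}$. This is Proposition~\ref{prop:congruence}, and it reduces
Theorem~\ref{thm:A} to Example~\ref{ex:model}. The only input from Galois cohomology is
Tate's theorem, which concerns one twist of $C$ at a time and contains no estimate. We use
no filtrations, d\'ecalage, normalised traces on period rings, or locally analytic vectors.
The proof is complete at the end of \S\ref{subsec:proofgalois}.

\subsubsection{Cohomology of period sheaves}

Let $X$ be a smooth rigid-analytic $k$-variety, let $\nu\colon X_{\proet}\to X$ be the
projection, and let $\OB_{\dR}^{\dag}$ be the overconvergent de Rham period structure sheaf.

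\begin{introthm}[Theorem~\ref{thm:push}]\label{thm:B}
\[
  \R^{i}\nu_{*}\OB_{\dR}^{\dag}\cong
  \begin{cases} \cO&\text{if } i=0,1,\\ 0&\text{if } i\geq2.\end{cases}
\]
\end{introthm}

We follow the outline of Scholze~\cite[\S6]{Sch13} and Wiersig: describe the sheaf by power
series on a toric cover, descend to $X_{C}$, and then descend to $X$. As in~\cite{Wie}, the
local description uses Hensel's lemma, and the descent uses logarithmic coordinates. Two
steps are delicate: acyclicity on affinoid perfectoids, and the removal of the $p$-power roots
of the coordinates. Both become direct applications of Proposition~\ref{prop:congruence},
which deduces them from the corresponding classical facts about $\hO$.

\subsubsection{The overconvergent Poincar\'e lemma}

Adjoining $\log t$, as Fontaine~\cite{Fon04} did for $B_{\dR}$, removes the class in degree
one. Denote the resulting sheaf by $\OB_{\pdR}^{\dag}$.

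\begin{introthm}[Theorem~\ref{thm:push}]\label{thm:C}
The canonical morphism $\cO\to\R\nu_{*}\OB_{\pdR}^{\dag}$ is an isomorphism.
\end{introthm}

\subsection{Notation and conventions}\label{subsec:conventions}

Put $k_{0}=W(\kappa)[1/p]$, and let $\chi\colon G\to\ZZ_{p}^{\times}$ be the cyclotomic
character. A \emph{lattice} is a $p$-torsion free, $p$-adically complete $\ZZ_{p}$-module $M$.
It is the unit ball of the Banach space $M[1/p]$. A \emph{lattice ring} is a commutative ring
which is a lattice.

For a profinite set $S$ and a lattice $M$, the continuous maps form a lattice $\Homc(S,M)$,
whose reduction modulo $p^{N}$ is $\Homc(S,M/p^{N})$. Moreover, $\Homc(S,-)$ commutes with
direct sums of discrete groups. The same therefore holds for the complex $\Cc(H,-)$ of
continuous cochains of a profinite group $H$. We extend these functors termwise to
ind-objects. If $H\cong\ZZ_{p}^{d}$ has basis $\gamma_{1},\dots,\gamma_{d}$, its continuous
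cohomology on $M$ or $M[1/p]$ is functorially that of the Koszul complex of
$\gamma_{1}-1,\dots,\gamma_{d}-1$; see~\cite[Lemma 7.3]{BMS}.

%======================================================================
\section{Complexes of Banach and ind-Banach spaces}

We use the open mapping theorem in Banach's form: a continuous linear map of Banach spaces
whose image is not meagre is surjective and open.

\subsection{A congruence principle}

It is a classical principle that exactness of Banach complexes survives small perturbations;
see for instance~\cite[\S2]{Tay}. We need the following $p$-adic form of it.

\begin{prop}\label{prop:congruence}
Let $(K_{s})_{s\in\Sigma}$ be complexes of lattices, indexed by a compact space $\Sigma$.
Assume that
\begin{itemize}
  \item[(i)] each $K_{s}[1/p]$ is exact, and
  \item[(ii)] for each $N$, the isomorphism class of $K_{s}/p^{N}$ is locally constant in $s$.
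\end{itemize}
Fix $i\in\ZZ$. Then the following holds for all large $N$. If $L$ is a complex of lattices and
$L/p^{N}$ is isomorphic to a direct sum of complexes of the form $K_{s}/p^{N}$, then
$\Ho^{i}(L[1/p])=0$.
\end{prop}

\begin{proof}
Call a complex of lattices $L$ \emph{$N$-exact} if $p^{N-1}\Ho^{i}(L/p^{N})=0$. Such a complex
is also $(N+1)$-exact, since multiplication by $p^{N}$ on $L/p^{N+1}$ factors as
\[
  L/p^{N+1}\longrightarrow L/p^{N}\xrightarrow{\,p^{N-1}\,}L/p^{N}\xrightarrow{\,p\,}L/p^{N+1}.
\]

Fix $s$. By (i) and the open mapping theorem, some $p^{c}$ kills $\Ho^{i}(K_{s})$ and
$\Ho^{i+1}(K_{s})$. Then $p^{2c}$ kills $\Ho^{i}(K_{s}/p^{N})$ for all $N$, so $K_{s}$ is
$(2c+1)$-exact. The sets $\{s\colon K_{s}\text{ is $N$-exact}\}$ thus increase with $N$ and
cover $\Sigma$. They are open by (ii), so they equal $\Sigma$ for large $N$.

For such $N$, any $L$ as in the statement is $N$-exact. Given a cocycle $z_{0}\in L^{i}$, we
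can therefore solve
\[
  p^{N-1}z_{n}=\dd y_{n}+p^{N}z_{n+1}\qquad(n\geq0)
\]
recursively; each $z_{n+1}$ is a cocycle because $L^{i+1}$ is $p$-torsion free. Then
$p^{N-1}z_{0}=\dd\big(\sum_{n}p^{n}y_{n}\big)$.
\end{proof}

\subsection{Strict exactness}

A complex $K$ of ind-Banach spaces is \emph{strictly exact} if each
$K^{i-1}\to\ker\dd^{i}$ is a strict epimorphism. A morphism of complexes is a \emph{strict
quasi-isomorphism} if its cone is strictly exact. Equivalently, it induces isomorphisms on
the cohomology objects in the left heart~\cite[\S1.2]{Schn99}. The next lemma is the usual
open mapping argument for countable inductive limits.

\begin{lem}\label{lem:strict}
Let $K=\indlim{q\in\NN}K_{q}$, where the $K_{q}$ are complexes of $k$-Banach spaces. Suppose
that the underlying complex of vector spaces $\varinjlim_{q}K_{q}$ is exact. Then $K$ is
strictly exact. So are $V\hot_{k}K$ and $\Homc(S,K)$, for every Banach space $V$ and profinite
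set $S$.
\end{lem}

\begin{proof}
Fix $i$, and let $Z_{q}\subseteq K_{q}^{i}$ be the Banach space of cocycles. For $r\geq q$,
consider the projection
\[
  \pi_{q,r}\colon Z_{q}\times_{K_{r}^{i}}K_{r}^{i-1}\to Z_{q}.
\]
The images of these maps cover $Z_{q}$. By Baire's theorem one of them is not meagre, so
$\pi_{q,r(q)}$ is surjective for some $r(q)$, which we take increasing in $q$. Filtered
colimits of ind-Banach spaces commute with finite limits and with cokernels. Hence the
colimit of the $\pi_{q,r(q)}$ is the map $K^{i-1}\to\ker\dd^{i}$, and it is a strict
epimorphism.

Every $k$-Banach space is isomorphic to some $c_{0}(J,k)$~\cite[Proposition 10.1]{Schn02}. So
$V\hot_{k}-$ and $\Homc(S,-)=\Homc(S,k)\hot_{k}-$ have the form $c_{0}(J,-)$. These functors
preserve kernels and surjections, and the same argument applies after them.
\end{proof}

Thus strict quasi-isomorphisms between countable ind-systems are detected on underlying
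vector spaces. From now on, $\Ho^{i}(H,M)$ denotes the cohomology of the complex of vector
spaces underlying $\Cc(H,M)$.

%======================================================================
\section{Period rings}

\subsection{Germs}

\begin{defn}
A \emph{germ} around a lattice ring $\Lambda$ is a sequence of lattice rings
$D_{2}\to D_{3}\to\cdots$ with compatible surjections $\theta\colon D_{q}\to\Lambda$, such that
each $D_{q}\to D_{q+1}$ sends $\ker\theta$ into $pD_{q+1}$. We put
$D^{\dag}=\indlim{q}D_{q}[1/p]$, and omit the transition maps from the notation.
\end{defn}

As $\Lambda$ is $p$-torsion free, the transition maps send $\ker\theta$ into $p\ker\theta$.
Iterating gives:
\begin{equation}\label{eq:shrink}
  \text{a bounded subset of $D_{r}[1/p]$ killed by $\theta$ lies in $p^{N}D_{q}$, for any
  $N$ and all $q\gg0$.}
\end{equation}

\begin{example}\label{ex:germ}
Let $\theta\colon A\to\Lambda$ be a surjection of rings with kernel $I$. Let $A_{q}$ be the
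$p$-adic completion of the subring $A[I/p^{q}]$ of $A[1/p]$. The kernel of $A_{q}\to\Lambda$ is
the completion of $\sum_{n\geq1}(I/p^{q})^{n}$, so $(A_{q})$ is a germ around $\Lambda$.
\end{example}

\begin{remark}
In~\cite{Wie}, the relevant rings $A$ carry the $(p,\xi)$-adic norm for some $\xi\in I$. The
period rings are defined there by completing
$A[z_{\sigma}\colon\sigma\in I]/(p^{q}z_{\sigma}-\sigma)$, inverting $p$, and completing again.
The result is $A_{q}[1/p]$. Indeed, $(p,\xi)=(p)$ in this ring, and its quotient by $p$-power
torsion is $A[I/p^{q}]$. Our period rings and sheaves therefore agree with those
of~\cite{Wie}.
\end{remark}

\subsection{Hensel's lemma}

Theorem~\ref{thm:A} uses the following lemma only for finite field extensions.

\begin{lem}\label{lem:hensel}
Let $(D_{q})$ be a germ around $\Lambda$, and let $P\to P'$ be an \'etale map of affinoid
$k_{0}$-algebras. Let $f\colon P\to D_{r}[1/p]$ and $h\colon P'\to\Lambda[1/p]$ be continuous
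ring maps with $\theta f=h|_{P}$ and $h(P'^{\circ})\subseteq\Lambda$. Then, for $q\gg0$, there
is a continuous ring map $P'\to D_{q}[1/p]$ which extends $f$ and lifts $h$. The members of a
uniformly bounded family of such lifts become equal after increasing $q$.
\end{lem}

\begin{proof}
Write $P'=P\langle Y_{1},\dots,Y_{n}\rangle/(F_{1},\dots,F_{n})$ with Jacobian matrix $J$
invertible over $P'$~\cite[\S1.7]{Hub}. Choose $a\in D_{r}^{n}$ lifting $h(Y)$, and a matrix
$Q$ over $D_{r}[1/p]$ lifting $h(J)^{-1}$. Using $f$, form the tuple of restricted power series
\[
  \Phi(z)=z-QF(a+z).
\]
Fix $m\geq1$ such that $p^{m-1}\Phi$ has coefficients in $D_{r}$. The constant and linear
coefficients of $\Phi$, namely $-QF(a)$ and $1-QJ(a)$, are killed by $\theta$.
By~\eqref{eq:shrink}, their entries lie in $p^{m}D_{q}$ for $q\gg0$. Then $Q$ is invertible and
$\Phi$ is a contraction of $p^{m}D_{q}^{n}$. So $F$ has exactly one zero in
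$a+p^{m}D_{q}^{n}$. This zero is the limit of the $a+\Phi^{j}(0)$, hence it lifts $h(Y)$ and
defines the required map. Finally, by~\eqref{eq:shrink}, all members of a uniformly bounded
family of lifts send $Y$ into $a+p^{m}D_{q}^{n}$ for $q\gg0$.
\end{proof}

\subsection{Integral period rings}

Fix a compatible system $\epsilon=(1,\zeta_{p},\zeta_{p^{2}},\dots)$ of primitive $p$-power
roots of unity, and put $\xi=([\epsilon]-1)/([\epsilon^{1/p}]-1)$. Let $(\Lambda[1/p],\Lambda)$
be a perfectoid affinoid $(C,\cO_{C})$-algebra. Fontaine's map
$\theta\colon\Ainf(\Lambda)=W(\Lambda^{\flat})\to\Lambda$ is surjective with kernel $(\xi)$,
and $\xi$ is a non-zero-divisor modulo $p$; see~\cite[Lemma 6.3]{Sch13}
and~\cite[Example 3.16]{BMS}. Let $(A_{q}(\Lambda))$ be the germ which Example~\ref{ex:germ}
attaches to $\theta$.

\begin{lem}\label{lem:modp}
Fix $N\geq1$.
\begin{itemize}
  \item[(i)] For $q\geq N$ we have $A_{q}(\Lambda)/p^{N}=(\Lambda/p^{N})[x]$, naturally in
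  $\Lambda$, where $x$ is the class of $\xi/p^{q}$.
  \item[(ii)] Let $\Omega\subseteq A_{r}(\Lambda)[1/p]$ be bounded, with
  $\theta(\Omega)\subseteq\Lambda$. For $q\gg0$, every $b\in\Omega$ lies in $A_{q}(\Lambda)$ and
  reduces modulo $p^{N}$ to the constant polynomial $\theta(b)$.
\end{itemize}
\end{lem}

\begin{proof}
The ring $\Ainf(\Lambda)[x]/(p^{q}x-\xi)$ is $p$-torsion free, because $p^{q}x-\xi$ is a
non-zero-divisor modulo $p$. It therefore equals $\Ainf(\Lambda)[\xi/p^{q}]$, and reduction
modulo $p^{N}$ gives (i). For (ii), subtract from each $b$ a lift of $\theta(b)$ to
$\Ainf(\Lambda)$, and apply~\eqref{eq:shrink}.
\end{proof}

\subsection{Inverting $p$ and $t$, and adding $\log t$}

Put $A_{q}=A_{q}(\cO_{C})$ and $B^{q}=A_{q}[1/p]$. The group $G$ acts on $B^{q}$ by
isometries. The action is continuous, since it is $(p,\xi)$-adically continuous on
$\Ainf(\cO_{C})$. The element $t=\log[\epsilon]$ satisfies $g(t)=\chi(g)t$ and
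\begin{equation}\label{eq:t}
  t=\xi w,\qquad
  w=([\epsilon^{1/p}]-1)\sum_{n\geq0}\frac{(1-[\epsilon])^{n}}{n+1}\in A_{2},\qquad
  \theta(w)=\zeta_{p}-1.
\end{equation}
We write $t^{-j}M$ for the twist $M(\chi^{-j})$, and $M[1/t]$ for the formal colimit of these
twists along multiplication by $t$. The overconvergent period rings are
\[
  B_{\dR}^{\dag,+}=\indlim{q}B^{q},\qquad
  B_{\dR}^{\dag}=B_{\dR}^{\dag,+}[1/t],\qquad
  B_{\pdR}^{\dag}=B_{\dR}^{\dag}[\log t].
\]
Here $\log t$ is a polynomial variable with $g(\log t)=\log t+\log\chi(g)$. All three are
formal colimits of sequences of Banach representations of $G$.

Let $k'\subseteq\overline{k}$ be a finite Galois extension of $k$. Lemma~\ref{lem:hensel},
applied to $k_{0}\to k'$, lifts the inclusion $k'\subseteq C$ to a map $k'\to B^{q}$ for
$q\gg0$. Its conjugates under $G$ form a uniformly bounded family of lifts, so it is
$G$-equivariant for $q\gg0$. In this way the period rings are $k'$-algebras.

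%======================================================================
\section{Continuous Galois cohomology}

\begin{thm}\label{thm:galois}
Let $M$ be $B_{\dR}^{\dag}$, or $t^{-j}B_{\dR}^{\dag,+}$ with $j\geq0$. The cocycles $1$ and
$\log\chi$ define a strict quasi-isomorphism
\[
  k\oplus k[-1]\longrightarrow\Cc(G,M).
\]
\end{thm}

\subsection{Reduction to power series}\label{subsec:reduction}

In this subsection, we assume that $k$ contains a primitive $2p$th root of unity. Then
$\Gamma=\chi(G)$ is an open subgroup of $1+2p\ZZ_{p}$. Thus $\Gamma\cong\ZZ_{p}$ has a
topological generator $\gamma$, and $\chi^{s}$ is defined for all $s\in\ZZ_{p}$.

\begin{thm}[Tate]\label{thm:tate}
We have $\Ho^{0}(G,C)=k$ and $\Ho^{1}(G,C)=k\cdot\log\chi\neq0$. All other groups
$\Ho^{i}(G,C(\chi^{s}))$, for $i\geq0$ and $s\in\ZZ_{p}$, vanish.
\end{thm}

For $i\leq1$, this is~\cite[\S3.3, Theorems 1 and 2]{Tate}. For $i\geq2$, it follows from the
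acyclicity of $C$ for $\ker\chi$~\cite[\S3.2, Proposition 10]{Tate}, because
$\Gamma\cong\ZZ_{p}$.

Put $\tau=t/(\zeta_{p}-1)$, where $\zeta_{p}-1\in k$ is viewed in $B^{q}$. Then
$g(\tau)=\chi(g)\tau$. We let $\Gamma$ act on the Tate algebra $k\langle\tau/p^{q}\rangle$ by
the same rule.

\begin{prop}\label{prop:decomplete}
Fix $i$. For all large $q$ and all $j\geq0$, inflation gives a bijection
\[
  \Ho^{i}\big(\Gamma,t^{-j}k\langle\tau/p^{q}\rangle\big)\longrightarrow
  \Ho^{i}\big(G,t^{-j}B^{q}\big).
\]
\end{prop}

\begin{proof}
For $s\in\ZZ_{p}$, let $K_{s}$ be the cone of
\[
  \Cc\big(\Gamma,\cO_{k}(\chi^{s})\big)\longrightarrow\Cc\big(G,\cO_{C}(\chi^{s})\big).
\]
The cohomology of $\Gamma$ on $k(\chi^{s})$ vanishes for $s\neq0$, and has basis $1,\log\chi$
for $s=0$. So Theorem~\ref{thm:tate} says that every $K_{s}[1/p]$ is exact. Also,
$K_{s}/p^{N}$ depends only on $s$ modulo $p^{N}$. Choose $N$ as in
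Proposition~\ref{prop:congruence}, for $\Sigma=\ZZ_{p}$ and both degrees $i-1$ and $i$.

Apply Lemma~\ref{lem:modp}(ii) to $\cO_{k}\cup\{w/(\zeta_{p}-1)\}$. By~\eqref{eq:t}, for
$q\gg0$ the element $\tau/p^{q}$ lies in $A_{q}$ and reduces to $x$ modulo $p^{N}$. We obtain an
equivariant map $\cO_{k}\langle\tau/p^{q}\rangle\to A_{q}$ whose reduction is the inclusion
$(\cO_{k}/p^{N})[x]\to(\cO_{C}/p^{N})[x]$, and $G$ acts on $x$ through $\chi$. Hence the cone
$L$ of
\[
  \Cc\big(\Gamma,t^{-j}\cO_{k}\langle\tau/p^{q}\rangle\big)\longrightarrow
  \Cc\big(G,t^{-j}A_{q}\big)
\]
satisfies $L/p^{N}\cong\bigoplus_{n\geq-j}K_{n}/p^{N}$. By the choice of $N$, the complex
$L[1/p]$ is exact in degrees $i-1$ and $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:galois}}\label{subsec:proofgalois}

By Lemma~\ref{lem:strict}, it suffices to show that $1$ and $\log\chi$ form a $k$-basis of
$\bigoplus_{i}\Ho^{i}(G,M)$. For a finite Galois extension $k'/k$, restriction and
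corestriction show that
\[
  \Ho^{i}(G,M)=\Ho^{i}\big(\Gal(\overline{k}/k'),M\big)^{\Gal(k'/k)}.
\]
We may therefore assume that $k$ is as in \S\ref{subsec:reduction}. In
Proposition~\ref{prop:decomplete}, pass to the colimit over $q$ and $j$. This gives
$\Ho^{i}(G,B_{\dR}^{\dag})=0$ for $i\geq2$, and identifies $\Ho^{0}$ and $\Ho^{1}$ with the
kernel and cokernel of $\gamma-1$ on $\mathcal{M}$. The classes $1$ and $\log\chi$ correspond
to the nonzero constants $1$ and $\log\gamma$. Now apply Example~\ref{ex:model}. For
$M=t^{-j}B_{\dR}^{\dag,+}$, keep $j$ fixed and argue in the same way. \qed

\subsection{The Galois cohomology of $B_{\pdR}^{\dag}$}

The following deduction is the standard one, as in~\cite{Wie}.

\begin{cor}\label{cor:log}
For $M$ as in Theorem~\ref{thm:galois}, the map $k\to\Cc(G,M[\log t])$ is a strict
quasi-isomorphism.
\end{cor}

\begin{proof}
Let $M_{n}$ consist of the polynomials of degree at most $n$. We claim that
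$\Ho^{0}(G,M_{n})=k$, and that the coefficient of $(\log t)^{n}$ gives
$\Ho^{i}(G,M_{n})\cong\Ho^{i}(G,M)$ for $i\geq1$. For $n=0$ this follows from
Theorem~\ref{thm:galois}. For $n\geq1$, the sequence $0\to M_{n-1}\to M_{n}\to M\to0$ splits
as a sequence of ind-Banach spaces, so it has a long exact cohomology sequence. The connecting
map
\[
  k=\Ho^{0}(G,M)\longrightarrow\Ho^{1}(G,M_{n-1})\cong\Ho^{1}(G,M)
\]
sends $a$ to $na\log\chi$, and is thus bijective. This proves the claim by induction. It also
shows that $\Ho^{1}(G,M_{n-1})\to\Ho^{1}(G,M_{n})$ is zero. Take the colimit over $n$ and
apply Lemma~\ref{lem:strict}.
\end{proof}

%======================================================================
\section{Period structure sheaves}

\subsection{Definitions}

Let $X$ be a smooth rigid-analytic $k$-variety. Let $U\in X_{\proet}$ be affinoid perfectoid,
presented as a limit of affinoids $U_{\lambda}=\Spa(R_{\lambda},R_{\lambda}^{+})$ which are
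\'etale over $X$. Let $\OA_{\lambda}$ be the $(p,\xi)$-adic completion of
$R_{\lambda}^{+}\otimes_{W(\kappa)}\Ainf(U)$, where $\xi$ generates the kernel of Fontaine's
map on $\Ainf(U)$. This ring surjects onto $\hO^{+}(U)$, so Example~\ref{ex:germ} gives a germ
$(\OA_{\lambda,q})_{q}$. Following~\cite{Wie}, $\OB_{\dR}^{\dag,+}$ is the sheaf of ind-Banach
algebras associated with
\[
  U\longmapsto\varinjlim_{\lambda}\OA_{\lambda}^{\dag}.
\]
An ind-Banach representation $M$ of $G$ defines a pro-\'etale sheaf on $\Spa(k,\cO_{k})$, with
sections $\Homc(S,M)$ over $\Spa(C,\cO_{C})\times S$. Pulling such sheaves back to $X$, one
sets
\[
  \OB_{\dR}^{\dag}=\OB_{\dR}^{\dag,+}\hot_{B_{\dR}^{\dag,+}}B_{\dR}^{\dag},\qquad
  \OB_{\pdR}^{\dag}=\OB_{\dR}^{\dag,+}\hot_{B_{\dR}^{\dag,+}}B_{\pdR}^{\dag}.
\]
Over $X_{C}$, these are $\OB_{\dR}^{\dag,+}[1/t]$ and $\OB_{\dR}^{\dag,+}[1/t][\log t]$.

Sheaf cohomology is taken in the left heart of the category of ind-Banach spaces. This is an
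elementary abelian category~\cite[Chapter 2]{Schn99}, so the usual \v{C}ech formalism
applies. In particular, we have Cartan's criterion, cf.~\cite[Tag 03F9]{Stacks}. Consider a
basis of quasi-compact objects which is stable under fibre products, and a presheaf whose
augmented \v{C}ech complexes for the finite coverings in this basis are strictly exact. Then
its sheafification has the same sections on the basis, and no higher cohomology there.

\subsection{The pro-\'etale site}\label{subsec:site}

We use the following facts from~\cite{Sch13}. Call an affinoid \emph{small} if it has an
\'etale map to a torus $\TT^{d}$ which is a composite of rational embeddings and finite
\'etale maps. The small affinoids form a basis of any smooth variety~\cite[Lemma 5.2]{Sch13}.

Let $X=\Spa(R,R^{+})$ be small. Adjoining all $p$-power roots of the coordinates
$T_{1},\dots,T_{d}$ gives an affinoid perfectoid $\tX$. It is a torsor over $X_{C}$ under
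$\Delta=\ZZ_{p}^{d}$. The basis element $\gamma_{l}$ of $\Delta$ multiplies
$T_{l}^{\flat}=(T_{l},T_{l}^{1/p},\dots)$ by $\epsilon$ and fixes the other $T_{m}^{\flat}$.
\begin{itemize}
  \item[(a)] We have $\hO(\tX)=R\hot_{k\langle T^{\pm1}\rangle}C\langle T^{\pm1/p^{\infty}}\rangle$
  \cite[Lemma 6.18]{Sch13}.
  \item[(b)] The affinoid perfectoids over $\tX$ form a basis of $X_{\proet}/\tX$. They are
  quasi-compact and stable under fibre products. The augmented \v{C}ech complex of $\hO$ is
  exact for every finite covering in this basis. See~\cite[\S4, in particular Lemma 4.10]{Sch13}
  and~\cite[Proposition 6.18]{Sch12}.
  \item[(c)] If $U$ is affinoid perfectoid and $S$ is profinite, then $U\times S$ is affinoid
  perfectoid. We have $\hO^{+}(U\times S)=\Homc(S,\hO^{+}(U))$, and likewise for
  $\Ainf$ \cite[Corollary 6.6]{Sch13}.
\end{itemize}

\subsection{Local description}

Let $X$ be small, let $U$ be an affinoid perfectoid over $\tX$, and put $\Lambda=\hO^{+}(U)$.
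For variables $u=(u_{1},\dots,u_{d})$, define
\[
  D_{q}(U)=A_{2q}(\Lambda)\langle u/p^{q}\rangle,\qquad\theta(u)=0.
\]
This is a germ around $\Lambda$. We choose the index $2q$ so that $t/p^{q}\in p^{q}D_{q}(U)$.
Write $x$ and $y$ for the classes of $\xi/p^{2q}$ and $u/p^{q}$. Lemma~\ref{lem:modp}(i) gives
\begin{equation}\label{eq:modp}
  D_{q}(U)/p^{N}=(\Lambda/p^{N})[x,y]\qquad(q\geq N),
\end{equation}
and Lemma~\ref{lem:modp}(ii) holds for $(D_{q}(U))$ with the same proof.

The element $[T_{l}^{\flat}]/T_{l}-1$ of $\OA_{\lambda}$ is killed by $\theta$, so it lies in
$p^{2q}\OA_{\lambda,2q}$. We thus have maps of $\Ainf(U)$-algebras, natural in $U$ and
$\lambda$,
\[
  \alpha\colon D_{q}(U)\to\OA_{\lambda,2q},\qquad u_{l}\mapsto\log\big([T_{l}^{\flat}]/T_{l}\big).
\]

\begin{prop}\label{prop:local}
For every $\lambda$, the map $\alpha\colon D^{\dag}(U)\to\OA_{\lambda}^{\dag}$ is an isomorphism
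of ind-Banach $k$-algebras.
\end{prop}

\begin{proof}
Write $D_{q}=D_{q}(U)$. Define $f\colon k_{0}\langle T^{\pm1}\rangle\to D_{2}[1/p]$ by
$f(T_{l})=[T_{l}^{\flat}]\exp(-u_{l})$. As $k/k_{0}$ is finite, $R_{\lambda}$ is \'etale over
$k_{0}\langle T^{\pm1}\rangle$. By Lemma~\ref{lem:hensel}, $f$ extends to a lift
$\beta\colon R_{\lambda}\to D_{r}[1/p]$ of $R_{\lambda}\to\Lambda[1/p]$. By the uniqueness in
that lemma, applied to $k_{0}\to k$, it is $k$-linear after increasing $r$. The ring
$R_{\lambda}^{+}=R_{\lambda}^{\circ}$ is bounded since $R_{\lambda}$ is reduced. So
$\beta(R_{\lambda}^{+})\subseteq D_{r}$ for large $r$, by Lemma~\ref{lem:modp}(ii).

Extend $\beta$ by $\Ainf(U)$-linearity and continuity to $\OA_{\lambda}\to D_{r}$. This map
commutes with $\theta$, so it sends $\ker\theta$ into $p^{q}D_{r+q}$. It therefore extends to
maps $\OA_{\lambda,q}\to D_{r+q}$, which define $\beta\colon\OA_{\lambda}^{\dag}\to D^{\dag}(U)$.

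The composite $\beta\alpha$ fixes $\Ainf(U)$ and the $u_{l}$, so it is the identity by density.
The composite $\alpha\beta$ fixes $\Ainf(U)$ and the $T_{l}$. By the uniqueness in
Lemma~\ref{lem:hensel}, applied to the germ $(\OA_{\lambda,q})$, it fixes $R_{\lambda}$. So it
is the identity too.
\end{proof}

\subsection{Cohomology over affinoid perfectoids}

\begin{prop}\label{prop:acyclic}
Let $X$ be small, and let $U$ be an affinoid perfectoid over $\tX$. Then
\[
  \R\Gamma\big(U,\OB_{\dR}^{\dag}\big)=D^{\dag}(U)[1/t],\qquad
  \R\Gamma\big(U,\OB_{\pdR}^{\dag}\big)=D^{\dag}(U)[1/t][\log t].
\]
Moreover, $D_{q}(U\times S)=\Homc(S,D_{q}(U))$ for every profinite set $S$.
\end{prop}

\begin{proof}
Fix a finite covering as in \S\ref{subsec:site}(b). Let $K$ and $L_{q}$ be its augmented
\v{C}ech complexes for $\hO^{+}$ and $D_{q}$. Then $K[1/p]$ is exact. By~\eqref{eq:modp},
$L_{q}/p^{N}$ is a direct sum of copies of $K/p^{N}$ for $q\geq N$.
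Proposition~\ref{prop:congruence}, with $\Sigma$ a point, shows that $L_{q}[1/p]$ is exact in
any given degree for $q\gg0$. So $\varinjlim_{q}L_{q}[1/p]$ is exact, and it stays exact when
we invert $t$ or adjoin $\log t$. The corresponding ind-Banach complexes are strictly exact by
Lemma~\ref{lem:strict}. Proposition~\ref{prop:local} and Cartan's criterion now give the
first assertion.

By \S\ref{subsec:site}(c), there is a natural map of lattices
$D_{q}(U\times S)\to\Homc(S,D_{q}(U))$. It is bijective modulo $p$ by~\eqref{eq:modp}, hence
bijective.
\end{proof}

%======================================================================
\section{Derived pushforwards}

Let $X$ be a smooth rigid-analytic $k$-variety. The character $\log\chi$ is a \v{C}ech
$1$-cocycle for the $G$-torsor $X_{C}\to X$. Multiplication with $1$ and $\log\chi$ thus
defines the first morphism below, without reference to coordinates.

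\begin{thm}\label{thm:push}
The canonical morphisms
\[
  \cO\oplus\cO[-1]\longrightarrow\R\nu_{*}\OB_{\dR}^{\dag}
  \qquad\text{and}\qquad
  \cO\longrightarrow\R\nu_{*}\OB_{\pdR}^{\dag}
\]
are isomorphisms.
\end{thm}

It suffices to compute the cohomology of every small affinoid. From now on,
$X=\Spa(R,R^{+})$ is small.

\subsection{The cohomology of $\Delta$}

Put $\Lambda=\hO^{+}(\tX)$ and $D_{q}=D_{q}(\tX)$. The group $\Delta$ acts continuously on
$D_{q}$, through its action on $\Ainf(\Lambda)$ and the rule
\[
  \gamma_{l}(u_{m})=u_{m}+\delta_{lm}t.
\]
This action makes $\alpha$ equivariant. Let $\beta\colon R\to D_{q}[1/p]$ be the lift
constructed in the proof of Proposition~\ref{prop:local}, for $U_{\lambda}=X$. Each
$\gamma_{l}\beta$ is another such lift, so $\beta(R)$ is fixed by $\Delta$ for $q\gg0$.

\begin{prop}\label{prop:toric}
The map $R\hot_{k}B_{\dR}^{\dag}\to\Cc(\Delta,D^{\dag}[1/t])$ induced by $\beta$ is a
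quasi-isomorphism on underlying vector spaces.
\end{prop}

\begin{proof}
\emph{Step 1. The inclusion $R\hot_{k}C\to\Lambda[1/p]$ is bijective on $\Delta$-cohomology.}
This is classical. By \S\ref{subsec:site}(a), $\Lambda[1/p]$ is the completed direct sum of the
$(R\hot_{k}C)T^{a}$, for $a\in(\ZZ[1/p]\cap[0,1))^{d}$. Let $V_{l}$ be the completed sum over
those $a$ whose first nonzero entry is $a_{l}$, so that
$\Lambda[1/p]=(R\hot_{k}C)\oplus V_{1}\oplus\dots\oplus V_{d}$. On each summand of $V_{l}$, the
operator $\gamma_{l}-1$ is multiplication by $\zeta-1$ for a $p$-power root of unity
$\zeta\neq1$. Since $|\zeta-1|_{p}\geq|p|_{p}$, it is invertible on $V_{l}$. So the Koszul
complex of $V_{l}$ is exact.

\emph{Step 2. Removing the roots of the coordinates.} For $q\gg0$, the map $\beta$ induces an
equivariant map of lattices
\[
  E_{q}=\big(R^{+}\hot_{\cO_{k}}A_{2q}\big)\langle u/p^{q}\rangle\longrightarrow D_{q},
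\]
where $\Delta$ acts on $E_{q}$ through the variables $u$ only. Fix $N$. By~\eqref{eq:modp} and
Lemma~\ref{lem:modp}(ii), its reduction modulo $p^{N}$ is, for $q\gg0$, the natural map
\[
  \big((R^{+}\hot_{\cO_{k}}\cO_{C})/p^{N}\big)[x,y]\longrightarrow(\Lambda/p^{N})[x,y].
\]
Here $\Delta$ fixes $x$, and it fixes $y$ because $t/p^{q}\equiv0$ modulo $p^{q}$. Apply
Proposition~\ref{prop:congruence} with $\Sigma$ a point and $K$ the cone of
$\Cc(\Delta,R^{+}\hot_{\cO_{k}}\cO_{C})\to\Cc(\Delta,\Lambda)$; Step~1 is hypothesis (i). We
find that
\[
  \Ho^{i}(\Delta,E_{q}[1/p])\cong\Ho^{i}(\Delta,D_{q}[1/p])
\]
for each $i$ and all $q\gg0$.

\emph{Step 3. Integration.} Put $\partial_{l}=\partial/\partial u_{l}$. The operator
$t\partial_{l}$ sends $E_{q}$ into $p^{q}E_{q}$. By Taylor's formula,
\[
  \gamma_{l}-1=\exp(t\partial_{l})-1=v_{l}\,t\partial_{l},\qquad
  v_{l}=\sum_{n\geq0}\frac{(t\partial_{l})^{n}}{(n+1)!}.
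\]
As $q\geq2$, we have $v_{l}\equiv1$ modulo $p$, so $v_{l}$ is invertible. Termwise integration
in $u_{l}$ sends $E_{q}$ into $E_{q+1}$, since
\[
  \Big(\frac{u_{l}}{p^{q}}\Big)^{n}
  =\partial_{l}\left(\frac{p^{q+n+1}}{n+1}\Big(\frac{u_{l}}{p^{q+1}}\Big)^{n+1}\right).
\]
Let $E^{(l)}\subseteq\varinjlim_{q}E_{q}[1/p,1/t]$ be the subspace of series in
$u_{1},\dots,u_{l}$ only. On $E^{(l)}$, the operator $\partial_{l}$ is surjective with kernel
$E^{(l-1)}$, while $v_{l}$ and $t$ are bijective. So the sequences
\[
  0\longrightarrow E^{(l-1)}\longrightarrow E^{(l)}\xrightarrow{\,\gamma_{l}-1\,}E^{(l)}
  \longrightarrow0\qquad(1\leq l\leq d)
\]
are exact. Using them for $l=d,\dots,1$, we see that the Koszul complex of $E^{(d)}$ is a
resolution of $E^{(0)}$, which is the vector space underlying $R\hot_{k}B_{\dR}^{\dag}$.
Together with Step~2, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:push}}

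Let $(\cF,M)$ be $(\OB_{\dR}^{\dag},B_{\dR}^{\dag})$ or $(\OB_{\pdR}^{\dag},B_{\pdR}^{\dag})$.
Since $\Delta$ fixes $\log t$, Proposition~\ref{prop:toric} shows in both cases that
$R\hot_{k}M\to\Cc(\Delta,\cF(\tX))$ is a quasi-isomorphism on underlying vector spaces. By
Lemma~\ref{lem:strict}, it becomes a strict quasi-isomorphism after applying $\Homc(S,-)$, for
any profinite set $S$.

The \v{C}ech nerve of $\tX\times S\to X_{C}\times S$ has terms $\tX\times\Delta^{n}\times S$.
By Proposition~\ref{prop:acyclic}, $\cF$ is acyclic on these, and the \v{C}ech complex is
$\Homc(S,\Cc(\Delta,\cF(\tX)))$. Hence the multiplication map
\[
  R\hot_{k}\Homc(S,M)\longrightarrow\R\Gamma(X_{C}\times S,\cF)
\]
is an isomorphism.

Now take $S=G^{n}$. The $X_{C}\times G^{n}$ form the \v{C}ech nerve of $X_{C}\to X$, and we have
just seen that $\cF$ is acyclic on them. The multiplication maps commute with the face maps,
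because they come from morphisms of sheaves $\nu^{-1}\cO\to\cF$ and $M\to\cF$. Therefore
\[
  \R\Gamma(X,\cF)\cong R\hot_{k}\Cc(G,M).
\]
By Theorem~\ref{thm:galois}, Corollary~\ref{cor:log} and Lemma~\ref{lem:strict}, the canonical
map to this complex from $R\oplus R[-1]$, respectively from $R$, is a strict
quasi-isomorphism. This holds for every small affinoid, and sheafification completes the
proof. \qed

%======================================================================
\end{document}
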